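# The Drinfel'd–Ihara relations from a toric Frobenius lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ünver's theorem that the crystalline Frobenius on the fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ defines an element of $\mathrm{GRT}_1(\mathbb Q_p)$. The lift $[a:b:c]\mapsto[a^p:b^p:c^p]$ preserves all five sides of a pentagon in $\overline M_{0,5}$ at once, and this turns the 5-cycle relation into a telescoping product. The only integration needed is termwise integration of series.

## 1. Introduction

Let $p$ be any prime. On $\mathbb P^1\setminus\{0,1,\infty\}$, let $\gamma$ be the canonical de Rham path from the tangent vector $d/dz$ at $0$ to the tangent vector $-d/dz$ at $1$. Let $F_*$ be the crystalline Frobenius, and put
$$g(X,Y)=\gamma^{-1}F_*(\gamma)\in\mathbb Q_p\langle\langle X,Y\rangle\rangle,$$
where $X,Y$ are the residues at $0,1$. This group-like series generates the $p$-adic multiple zeta values.

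**Theorem** (Ünver [U1]). *The series $g$ lies in $\mathrm{GRT}_1(\mathbb Q_p)$. It has no linear term and satisfies:*

(i) $g(Y,X)\,g(X,Y)=1$;

(ii) $g(Z,X)\,g(Y,Z)\,g(X,Y)=1$ *when* $X+Y+Z=0$;

(iii) $g(x_{23},x_{34})\,g(x_{40},x_{01})\,g(x_{12},x_{23})\,g(x_{34},x_{40})\,g(x_{01},x_{12})=1$.

*In* (iii), *the $x_{ij}=x_{ji}$, $0\le i,j\le4$, satisfy $x_{ii}=0$, $\sum_jx_{ij}=0$, and $[x_{ij},x_{kl}]=0$ for $\{i,j\}\cap\{k,l\}=\emptyset$.*

**Previous proofs.** The difficulty is (iii). Ünver develops crystalline tangential basepoints in higher dimension and determines the de Rham fundamental group of $M_{0,n}$. He extends the Frobenius-invariant path to these basepoints, and identifies the factors of (iii) by a limit of Coleman integrals. His proof remains the one cited in current work, for example in [S].

Relations can also be transferred to the $p$-adic setting through mixed Tate motives [DG] and their crystalline realization [Y]; see [F1, §3]. That route needs more machinery. Furusho [F2] showed that the pentagon equation implies the hexagon equations, which does not help in proving (iii).

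**What is new.** The new contribution is the proof of (iii) in §3. Put one of the five marked points at infinity, and let $a,b,c$ be the successive differences of the other four. Drinfel'd's five asymptotic zones are
$$a\ll b\ll c,\qquad b\ll a\ll c,\qquad b\ll c\ll a,\qquad c\ll b\ll a,\qquad a,c\ll b.$$
Raising $a,b,c$ to the $p$-th power preserves all five. Using this lift, we construct one function $G$ on an affine surface such that the factors of (iii) are the ratios $G(v_i)G(v_{i-1})^{-1}$ of its values at five points.

On the surface we use no fundamental group, tangential basepoint, isocrystal, comparison theorem or change of Frobenius lift. Coleman integration does not occur at all. For completeness we also prove (i) and (ii), by the usual symmetries. The only inputs are the definition of $g$ and the following basic facts.

**Overconvergent functions.** Let $U=\operatorname{Spec}\mathbb Z_p[t_1,\dots,t_r]/J$ be smooth, with geometrically irreducible special fibre. Write $\mathcal O(U)$ for the ring of power series in the $t_i$ over $\mathbb Q_p$ that converge on some polydisc of radius $>1$, taken modulo $J$. We use these standard properties [M, vdP].

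* $\mathcal O(U)$ is functorial in $U$, and such functions glue along finite affine open covers.
* A function that vanishes on one residue disc is zero. In particular, $df=0$ implies that $f$ is constant.
* A series that converges on the open unit polydisc can be evaluated at elements of $p\,\mathbb Z_p[U]$. Thus elements of $1+p\,\mathbb Z_p[U]$ have inverses and logarithms in $\mathcal O(U)$.

Termwise integration preserves overconvergence, because $|1/m|_p\le m$ for $m\ge1$.

## 2. A formula for $g$

This section is a form of the known differential equation for Frobenius ([De, §19.6], [U3, §2.2]).

Suppose that $U$ carries a normal crossings divisor and a $\mathbb Q_p$-vector space $W$ of closed logarithmic 1-forms. In the *curve case*, $U$ is $\mathbb P^1$ minus a nonempty subset of $\{0,1,\infty\}$, the divisor consists of the remaining points of this set, and
$$W=\Big\langle \frac{dz}z,\ \frac{dz}{z-1}\Big\rangle .$$

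Let $A=\prod_{n\ge0}A_n$ be a complete graded algebra with $A_0=\mathbb Q_p$. A *connection form* is a series $\eta=\sum_{n\ge1}\eta_n$, where $\eta_n$ is an overconvergent logarithmic 1-form with values in $A_n$. It is *flat* if $d\eta=\eta\wedge\eta$. It is *straight* if $\eta_n\in W\otimes A_n$ for all $n$.

A *gauge* is an element $G\in1+\prod_{n\ge1}\mathcal O(U)\otimes A_n$. In the frame $G$, the connection $d-\eta$ becomes $d-\eta^G$, where
$$\eta^G=G^{-1}\eta\, G-G^{-1}dG .$$
This is a right action, and it preserves flatness. We say that $G$ *straightens* $\eta$ if $\eta^G$ is straight.

**Lemma 1.** *Every flat connection form can be straightened, provided that*

(P) *every logarithmic 1-form $\theta$ with $d\theta\in W\wedge W$ lies in $W+d\mathcal O(U)$.*

*Proof.* Suppose that $\eta$ is straight in degrees $<n$. Then
$$d\eta_n=\sum_{0<k<n}\eta_k\wedge\eta_{n-k}\in(W\wedge W)\otimes A_n,$$
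so $\eta_n=w+df$ with $w\in W\otimes A_n$ and $f\in\mathcal O(U)\otimes A_n$. The gauge $1+f$ replaces $\eta_n$ by $w$ and changes nothing in lower degrees. The product of these successive gauges converges degree by degree. ∎

**Lemma 2.** *In the curve case, if $G$ and $G'$ both straighten $\eta$, then $H=G^{-1}G'$ is constant.*

*Proof.* We have $dH=\eta^GH-H\eta^{G'}$. If $H$ is constant in degrees $<n$, then $dH_n\in W\otimes A_n$. An exact form has residue zero on the circles $|z|=r$ and $|z-1|=r$, for $r<1$ close to $1$. Hence $dH_n=0$. ∎

Property (P) holds on $\mathbb A^1$: subtract the polar parts at $0$ and $1$, and integrate termwise. So every connection form $\eta$ on $\mathbb A^1$ has a straightening gauge $G$, and
$$\operatorname{hol}(\eta):=G(1)\,G(0)^{-1}$$
does not depend on the choice of $G$. For $X,Y\in A_1$ put
$$\omega(X,Y)=X\frac{dz}z+Y\frac{dz}{z-1},\qquad N(z)=z^p+(1-z)^p,\qquad \phi(z)=\frac{z^p}{N(z)}.$$
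We have $N\equiv1\pmod p$, $N(0)=N(1)=1$, and $1-\phi=(1-z)^p/N$. Thus $\phi$ is a logarithmic Frobenius lift on $\mathbb A^1$. Its leading terms in the coordinates $z$ at $0$ and $1-z$ at $1$ are the $p$-th power map, so they fix our two tangent vectors. (For odd $p$ this lift appears in a remark in [J, §1.2].)

**Lemma 3.** $g(X,Y)=\operatorname{hol}\big(\phi^*\omega(X,Y)\big)$.

*Proof.* By substitution we may take $A=\mathbb Q_p\langle\langle X,Y\rangle\rangle$. We unwind the definition of $g$ ([De, §§11, 12, 15], [U2, §§2–3], summarized in [U3, §2.2]).

Let $E$ be the logarithmic connection $d-\omega$ on $\mathbb P^1$ with fibre $V=A/A_{>n}$. The unipotent logarithmic connection $F^*E$ is glued from the pullbacks of $E$ by local Frobenius lifts. Its underlying bundle is trivial, so global sections identify its fibre at $0$ with its fibre at $1$. By definition, this identification is the action of $g$ on $V$, when each fibre is identified with $V$ by a lift whose leading term fixes the tangent vector. The lift $\phi$ serves at both points.

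On the closed unit disc, $F^*E$ is $d-\phi^*\omega$. Let $G$ be the matrix there of the global frame with $G(0)=1$, so that $g=G(1)$. Right multiplications by $A$ are endomorphisms of $F^*E$ and therefore commute with $G$. So $G$ takes values in $A/A_{>n}$, with degree zero part $1$.

In a global frame, the connection form is a logarithmic form on $\mathbb P^1$, hence straight. Lemma 2, whose proof on the closed disc needs no overconvergence, now shows that $G$ is the normalized straightening gauge modulo $A_{>n}$. ∎

The normalized gauge begins $1-(X+Y)\log N$, so $g$ has no linear term.

**Proof of (i).** The involution $z\mapsto1-z$ commutes with $\phi$ and preserves $W$. It exchanges $0$ with $1$, and $\omega(X,Y)$ with $\omega(Y,X)$. Apply Lemma 3. ∎

## 3. The 5-cycle relation

Indices in this section lie in $\mathbb Z/5$.

### 3.1. The surface

Let $S$ be the affine scheme over $\mathbb Z_p$ with coordinates $u_0,\dots,u_4$ and equations
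$$u_i+u_{i-2}\,u_{i+2}=1. \tag{1}$$
This is Brown's partial compactification $M_{0,5}^\delta$ [B, §2]. Three facts follow directly from (1).

*Sides.* The divisor $D_i=\{u_i=0\}$ is an affine line, on which
$$u_{i-1}=z,\qquad u_{i+1}=1-z,\qquad u_{i\pm2}=1 .$$
It meets only the sides $D_{i\pm1}$. Put $v_i=D_i\cap D_{i+1}$. The points $z=0$ and $z=1$ of $D_i$ are $v_{i-1}$ and $v_i$.

*Tori.* The open set $T_i$ where $x=u_{i-1}$ and $y=u_{i+1}$ are invertible is the torus $\mathbb G_m^2$ with coordinates $x,y$. Indeed, there (1) is equivalent to
$$u_{i+2}=\frac{1-x}y,\qquad u_{i-2}=\frac{1-y}x,\qquad u_i=\frac{x+y-1}{xy}.$$
At any point of $S$ at most two coordinates vanish, and if two do they are consecutive. So the five tori cover $S$. (They are the cluster charts of type $A_2$; cf. [G].) It follows that $S$ is smooth and that the sides have normal crossings.

*Forms.* Put $\lambda_i=du_i/u_i$ and $W=\langle\lambda_0,\dots,\lambda_4\rangle$. The logarithmic 1-forms on $S$ are the sums $\sum f_i\lambda_i$ with $f_i\in\mathcal O(S)$. By (1), $\lambda_i\wedge(\lambda_{i-2}+\lambda_{i+2})=0$. Hence
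$$\Omega=\lambda_{i-1}\wedge\lambda_{i+1}$$
is independent of $i$. It equals $dx\wedge dy/(xy)$ on each torus, so it has no poles on $S$.

**Lemma 4.** *The surface $S$ satisfies* (P).

*Proof.* Let $\theta=\sum f_i\lambda_i$, and suppose that
$$d\theta=c\,\Omega+\sum_i c_i\,\lambda_i\wedge\lambda_{i+1}$$
with constants $c,c_i$. Taking residues along $D_i$ gives
$$d(f_i|_{D_i})=c_{i-1}\frac{dz}z-c_i\frac{dz}{z-1}.$$
The left side has no poles. So all $c_i$ vanish, and each $f_i|_{D_i}$ is constant. After subtracting an element of $W$ from $\theta$, we may assume that $u_i$ divides $f_i$ for every $i$. Then $\theta$ has no poles.

On $T_i$, expand
$$\theta=\sum_{m,n\in\mathbb Z}x^my^n\Big(\alpha_{mn}\frac{dx}x+\beta_{mn}\frac{dy}y\Big).$$
The equation $d\theta=c\,\Omega$ reads $\sum(m\beta_{mn}-n\alpha_{mn})x^my^n=c$. Its constant term gives $c=0$, and so $m\beta_{mn}=n\alpha_{mn}$ for all $m,n$. Termwise integration gives
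$$\theta=dF_i+\alpha_{00}\frac{dx}x+\beta_{00}\frac{dy}y,\qquad F_i\in\mathcal O(T_i).$$
The curve $y=1$ is the side $D_{i-2}$ with the point $x=0$ removed. The restriction of $\theta$ to this side has no pole at $x=0$, so $\alpha_{00}=0$. The curve $x=1$ likewise gives $\beta_{00}=0$.

Thus each $F_i-F_j$ is constant on $T_i\cap T_j$. Add constants so that all the $F_i$ agree on the dense open set $\bigcap T_i$. They then glue to a function $F\in\mathcal O(S)$ with $dF=\theta$. ∎

### 3.2. The connection

Let $A$ be the complete graded algebra generated by the $x_{ij}$, in degree one, with the relations in the theorem. Put
$$(e_0,e_1,e_2,e_3,e_4)=(x_{01},x_{34},x_{12},x_{40},x_{23}),\qquad \kappa=\sum_i e_i\lambda_i .$$
Then $[e_i,e_{i+1}]=0$. The linear relations give $x_{02}=e_1-e_0-e_2$ and $x_{13}=e_3-e_2-e_4$. Expanding $[x_{02},x_{13}]=0$ gives Ihara's relation $\sum_i[e_{i-1},e_{i+1}]=0$ (cf. [I]). Therefore
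$$\kappa\wedge\kappa=\sum_i[e_{i-1},e_{i+1}]\,\Omega=0=d\kappa ,$$
and $\kappa$ is flat.

### 3.3. The lift

The formulas
$$(u_0,\dots,u_4)=\Big(\frac a{a+b},\ \frac{a+b}{a+b+c},\ \frac{b(a+b+c)}{(a+b)(b+c)},\ \frac{b+c}{a+b+c},\ \frac c{b+c}\Big)$$
identify $\mathbb P^2$ birationally with $S$. The inverse is $(a,b,c)=(u_0u_1,\ u_1u_2u_3,\ u_3u_4)$, for which $a+b+c=1$.

Let $\Phi$ be the rational map $[a:b:c]\mapsto[a^p:b^p:c^p]$. Then $\Phi^*u_i=u_i^p\,h_i$, where
$$(h_0,\dots,h_4)=\Big(\frac1P,\ \frac PR,\ \frac R{PQ},\ \frac QR,\ \frac1Q\Big),$$
$$P=N(u_0),\qquad Q=N(u_4),\qquad R=(u_0u_1)^p+(u_1u_2u_3)^p+(u_3u_4)^p .$$
The functions $P,Q,R$ lie in $1+p\,\mathbb Z_p[S]$, so $\log h_i\in\mathcal O(S)$. Hence
$$\eta:=\Phi^*\kappa=\sum_i e_i\,(p\lambda_i+d\log h_i)$$
is a connection form on $S$. It is flat because $\kappa$ is.

On the five sides we have the following values, with $N=N(z)$.

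| side | $(u_0,\dots,u_4)$ | $(P,Q,R)$ | $(h_0,\dots,h_4)$ |
|---|---|---|---|
| $D_0$ | $(0,\,1-z,\,1,\,1,\,z)$ | $(1,N,N)$ | $(1,\,N^{-1},\,1,\,1,\,N^{-1})$ |
| $D_1$ | $(z,\,0,\,1-z,\,1,\,1)$ | $(N,1,1)$ | $(N^{-1},\,N,\,N^{-1},\,1,\,1)$ |
| $D_2$ | $(1,\,z,\,0,\,1-z,\,1)$ | $(1,1,N)$ | $(1,\,N^{-1},\,N,\,N^{-1},\,1)$ |
| $D_3$ | $(1,\,1,\,z,\,0,\,1-z)$ | $(1,N,1)$ | $(1,\,1,\,N^{-1},\,N,\,N^{-1})$ |
| $D_4$ | $(1-z,\,1,\,1,\,z,\,0)$ | $(N,1,N)$ | $(N^{-1},\,1,\,1,\,N^{-1},\,1)$ |

So on every side $D_i$,
$$h_{i\pm1}=N^{-1},\qquad h_{i\pm2}=1,\qquad h_i\in\{1,N\}. \tag{2}$$

### 3.4. Proof of (iii)

By Lemmas 1 and 4, some gauge $G$ on $S$ straightens $\eta$.

Restrict logarithmic forms to $D_i$ by setting $u_i=0$ and $\lambda_i=0$. This is well defined: along $D_i$, the logarithmic cotangent bundle of $S$ is the direct sum of that of $D_i$ and the line spanned by $\lambda_i$. Restriction sends $df$ to $d(f|_{D_i})$, and straight forms to straight forms. Thus $G|_{D_i}$ straightens $\eta|_{D_i}$. By (2),
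$$\eta|_{D_i}=\phi^*\omega(e_{i-1},e_{i+1})+e_i\,d\log h_i .$$

Since $e_i$ commutes with $e_{i\pm1}$, the gauge $H=\exp(e_i\log h_i)$ on $D_i$ removes the last term. So $H^{-1}G|_{D_i}$ straightens $\phi^*\omega(e_{i-1},e_{i+1})$. Also $H(0)=H(1)=1$, by (2). Lemma 3 now gives
$$g(e_{i-1},e_{i+1})=G(v_i)\,G(v_{i-1})^{-1}.$$
Multiplying these identities for $i=5,4,3,2,1$, we get
$$g(e_4,e_1)\,g(e_3,e_0)\,g(e_2,e_4)\,g(e_1,e_3)\,g(e_0,e_2)=1 .$$
This is (iii). ∎

## 4. The 3-cycle relation

Indices now lie in $\mathbb Z/3$. Let $\rho(z)=1/(1-z)$, and put
$$s_k=\rho^k(0),\qquad U_k=\rho^k(\mathbb A^1),\qquad \phi_k=\rho^k\phi\rho^{-k}.$$
The form $\omega=\omega(X,Y)$ has residues $(X_0,X_1,X_2)=(X,Y,Z)$ at $(s_0,s_1,s_2)=(0,1,\infty)$. Transporting Lemma 3 by $\rho^k$, we obtain a gauge $G_k$ on $U_k$ that straightens $\phi_k^*\omega$, with
$$g(X_k,X_{k+1})=G_k(s_{k+1})\,G_k(s_k)^{-1}. \tag{3}$$

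We compare these gauges by parallel transport. Define a power series $\Theta(\alpha,\beta)$ by $\Theta(0,0)=1$ and
$$\frac{d}{dt}\Theta(t\alpha,t\beta)=\Big(\frac{\alpha X}{1+t\alpha}+\frac{\beta Y}{1+t\beta}\Big)\Theta(t\alpha,t\beta).$$
The coefficient of each word in $X,Y$ is obtained by finitely many termwise integrations, so it converges for $|\alpha|,|\beta|<1$.

On a residue disc over $\mathbb C_p$ other than those of $0,1,\infty$, termwise integration also gives an invertible solution of $dL=\omega L$. For $w,w'$ in this disc, substituting $z=w+t(w'-w)$ shows that
$$L(w')L(w)^{-1}=\Theta\Big(\frac{w'}w-1,\ \frac{1-w'}{1-w}-1\Big). \tag{4}$$

We have $\phi_2(z)=-(-z)^p$. The ratios
$$\frac{\phi_2}{\phi_0}=(-1)^{p-1}N,\qquad \frac{1-\phi_2}{1-\phi_0}=\frac{1+(-z)^p}{(1-z)^p}\,N$$
lie in $1+p\,\mathbb Z_p[z,(1-z)^{-1}]$. So putting $(w,w')=(\phi_0,\phi_2)$ in the right side of (4) defines a gauge $\Pi_0$ on $U_2\cap U_0$. Its value at $0$ is $\exp\big(X\log((-1)^{p-1})\big)=1$. This includes $p=2$, since $\log(-1)=0$ in $\mathbb Q_2$.

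By cyclic symmetry we get gauges $\Pi_k$ on $U_{k-1}\cap U_k$ with $\Pi_k(s_k)=1$. The three lifts send each residue disc as above into one common such disc, and there (4) gives $\Pi_k=L(\phi_{k-1})L(\phi_k)^{-1}$. Consequently
$$(\phi_{k-1}^*\omega)^{\Pi_k}=\phi_k^*\omega,\qquad \Pi_0\Pi_1\Pi_2=1,$$
since identities can be checked on one residue disc.

By the first identity, $\Pi_kG_k$ straightens $\phi_{k-1}^*\omega$. By Lemma 2, we may multiply $G_1$ and $G_0$ on the right by constants so that $G_1=\Pi_2G_2$ and $G_0=\Pi_1G_1$. This does not affect (3). The second identity then gives $G_2=\Pi_0G_0$.

Hence $G_{k-1}(s_k)=G_k(s_k)$ for every $k$. The product of (3) for $k=2,1,0$ therefore telescopes to $1$. This proves (ii) and completes the proof of the theorem. ∎

**Remark.** Drinfel'd's definition of $\mathrm{GRT}_1$ [Dr, §5] lists one more relation, which also follows. The straight form $(\phi_k^*\omega)^{G_k}$ is independent of $k$, and its residue at $s_k$ is $p\,G_k(s_k)^{-1}X_kG_k(s_k)$. These residues sum to zero. By (3) and (i), this says that
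$$X+g(X,Y)^{-1}Y\,g(X,Y)+g(X,Z)^{-1}Z\,g(X,Z)=0 .$$

## References

[B] F. Brown, *Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[De] P. Deligne, *Le groupe fondamental de la droite projective moins trois points*, in: Galois groups over $\mathbb Q$, MSRI Publ. 16 (1989).

[DG] P. Deligne and A. Goncharov, *Groupes fondamentaux motiviques de Tate mixte*, Ann. Sci. Éc. Norm. Supér. 38 (2005).

[Dr] V. Drinfel'd, *On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$*, Leningrad Math. J. 2 (1991).

[F1] H. Furusho, *$p$-adic multiple zeta values II: tannakian interpretations*, Amer. J. Math. 129 (2007).

[F2] H. Furusho, *Pentagon and hexagon equations*, Ann. of Math. 171 (2010).

[G] A. Goncharov, *The pentagon relation for the quantum dilogarithm and quantized $M_{0,5}$*, arXiv:0706.4054.

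[I] Y. Ihara, *On the stable derivation algebra associated with some braid groups*, Israel J. Math. 80 (1992).

[J] D. Jarossay, *A bound on the norm of overconvergent $p$-adic multiple polylogarithms*, arXiv:1503.08756.

[M] D. Meredith, *Weak formal schemes*, Nagoya Math. J. 45 (1972).

[S] S. Seki, *On Zhao's conjectural basis for finite multiple zeta values*, arXiv:2611.18536.

[U1] S. Ünver, *Drinfel'd–Ihara relations for the crystalline Frobenius*, arXiv:math/0310386; *Drinfel'd–Ihara relations for $p$-adic multi-zeta values*, J. Number Theory 133 (2013).

[U2] S. Ünver, *$p$-adic multi-zeta values*, J. Number Theory 108 (2004).

[U3] S. Ünver, *Cyclotomic $p$-adic multi-zeta values in depth two*, arXiv:1302.6406.

[vdP] M. van der Put, *The cohomology of Monsky and Washnitzer*, Mém. Soc. Math. France 23 (1986).

[Y] G. Yamashita, *Bounds for the dimensions of $p$-adic multiple $L$-value spaces*, Doc. Math., Extra Volume Suslin (2010).
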